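\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\newtheorem{rem}[them]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\cO{\mathcal O}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cB{\mathcal B}
\def\cD{\mathcal D}\def\cV{\mathcal V}\def\cN{\mathcal N}\def\T{\mathcal T}
\def\f{\mathbf f}\def\ot{\otimes}\def\id{\mathrm{id}}\def\tp{\mathrm{top}}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cok}{cok}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{One-dimensional projections and index pairings for the generic Hopf
fibrations over quantum Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
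\maketitle

\begin{abstract}
The generic Podle\'s spheres are the first members of a family of two-parameter
deformations of the irreducible compact Hermitian symmetric spaces $G/K$. For all
these spaces and all parameters, every quantum vector bundle of rank $r$ associated
to the fibration $G\to G/K$ is shown to be the sum of a free module of rank $r-1$
and a module given by one projection in the C*-algebra. A finitely summable spectral
triple is attached to each Schubert variety, and its pairing with an associated
bundle is proved to be the classical Euler characteristic. These indices determine
the associated bundles up to isomorphism. For the 2-sphere, one recovers Wagner's
projections and Chern numbers.
\end{abstract}

\section{Introduction}

The purpose of this paper is to describe each vector bundle of a generic quantum Hopf
fibration by a single projection in the algebra of the base, in all dimensions and
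ranks, and to compute its index pairings. The model is the fibration of
$\mathrm{SU}_q(2)$ over the generic Podle\'s spheres. Its line bundle of winding
number $N$ is defined by a projection of size $|N|+1$, whose Chern number was found
in \cite{HMS}. Wagner \cite{W} proved that this projection is equivalent to a
1-dimensional one, that is, to a projection in the C*-algebra itself, and read off
the index pairing from it. His proof rests on explicit formulas for the two quantum
discs that make up the sphere.

In higher dimensions, related results are known for the standard deformations.
Index pairings for the quantum projective spaces were computed in \cite{DL}, and Sheu
\cite{Sh2} wrote their line bundles as sums of elementary projections. For standard
quantum flag manifolds, see \cite{NT} on $K$-theory and \cite{DOS} on indices of
twisted Dolbeault--Dirac operators. Less is known in the generic case, where the
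fibre is not a quantum subgroup. The C*-algebras of the generic projective spaces
were embedded into groupoid C*-algebras in \cite{Sh1}. De Commer \cite{DC}
constructed generic deformations of all irreducible compact Hermitian symmetric
spaces; their relation to coideals and to module categories is studied in
\cite{DCM,Ho}. We know of no earlier extension of Wagner's results to these spaces.

Let $X=G/K$ be any irreducible compact Hermitian symmetric space, classical or
exceptional, of complex dimension $d$. Let $A$ be the C*-algebra of its generic
deformation, with arbitrary parameters $q\in(0,1)$ and $s>0$. A representation $W$ of
$K$ of dimension $r\geq1$ determines a classical bundle $\cE_W$ and a projective
$A$-module $\Gamma(W)$. We prove the following.
\begin{enumerate}
\item $\Gamma(W)\cong A^{r-1}\oplus AE$ for a projection $E\in A$. Thus $\Gamma(W)$
is given by an $r\times r$-projection, and no smaller size is possible
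(Theorem~\ref{main}).
\item For each Schubert variety $X_w\subseteq X$, there is an explicit spectral
triple of dimension $d+\dim_\C X_w$ whose pairing with $\Gamma(W)$ is
$\chi(X_w,\cE_W)$ (Theorem~\ref{index}).
\item Two associated bundles with the same pairings are isomorphic, and not merely
stably isomorphic (Corollary~\ref{class}).
\end{enumerate}
The case $d=1$ is that of \cite{W}. The first statement has no classical
counterpart: a non-trivial line bundle over $X$ has $c_1^d\neq0$, so it needs a
projection of size at least $d+1$.

In Section~\ref{sec-disc}, we map $A$ to a product of $d$ quantum discs. This map
replaces one hemisphere of the Podle\'s sphere. In Section~\ref{sec-proj}, we show
that the highest and lowest weight sections of the line bundles are invertible on one
side. The proof uses the growth of quantum dimensions in place of explicit
representations, and it leads to the projections $E$. The last section contains the
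index computation. We start with a spectral triple on the product of discs and
enlarge it one simple root at a time, so that the index changes by a Demazure
operator.

The results concern the subgroup of $K_0(A)$ generated by the associated bundles. We
show that it is a direct summand isomorphic to $K^0(X)$. We do not prove that it is
all of $K_0(A)$, and we do not classify arbitrary projective modules.

\section{Preliminaries}

\subsection{Hermitian symmetric spaces}\label{sec-cl}

Let $G$ be a compact, simple, simply connected Lie group with maximal torus $T$,
weight lattice $\Lambda$, simple roots $\alpha_i$ and simple reflections $\sigma_i$.
Short roots have square length 2, $\varrho$ is the half sum of the positive roots,
and $\nu_i:=(\nu,\alpha_i^\vee)$ for $\nu\in\Lambda$. Assume that $\alpha_1$ has
coefficient 1 in the highest root. Let $\varpi$ be its fundamental weight, and let
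$K\supseteq T$ be the connected subgroup with simple roots $\alpha_i$, $i\neq1$. Then
$X=G/K$ is the orbit of the highest weight line in the representation of highest
weight $\varpi$. The positive roots involving $\alpha_1$ are denoted by
$\beta_1,\dots,\beta_d$. Each contains $\alpha_1$ exactly once. Set
$h:=(2\varrho,\varpi)=\sum_m(\beta_m,\varpi)$.

For a representation $W$ of $K$, let $\cE_W=G\times_KW^*$, with its usual holomorphic
structure. We use three classical facts. First, $W\mapsto[\cE_W]$ induces an
isomorphism \cite{Pi}
\begin{equation}\label{Pittie}
R(K)\ot_{R(G)}\Z\cong K^0(X).
\end{equation}
Second, let $w=\sigma_{i_1}\cdots\sigma_{i_\ell}$ be a reduced word for a shortest
coset representative modulo the Weyl group of $K$. The Schubert variety $X_w$ has
dimension $\ell$, and Demazure's formula \cite[Section 3.3]{BK} reads
\begin{equation}\label{Dem}
\chi(X_w,\cE_W)=(\partial_{i_1}\cdots\partial_{i_\ell}\ch W)(1),\qquad
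\partial_ie^\nu=\frac{e^\nu-e^{\sigma_i\nu-\alpha_i}}{1-e^{-\alpha_i}}.
\end{equation}
Third, the functionals $\chi(X_w,\cdot\,)$ form a basis of
$\mathrm{Hom}(K^0(X),\Z)$; see \cite{KK}.

\subsection{Quantum groups}

Fix $q\in(0,1)$ and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. For real $t\neq0$, set
$t_1=t$ and $t_i=1$ for $i\neq1$. Following \cite{DC}, let $U_t$ be the *-algebra
generated by elements $F_i$ satisfying the quantum Serre relations and by hermitian
elements $k_\mu$, $\mu\in\Lambda$, with $k_0=1$, $k_\mu k_\nu=k_{\mu+\nu}$ and
\begin{equation}\label{rel}
k_\mu F_i=q^{(\mu,\alpha_i)}F_ik_\mu,\qquad
F_i^*F_j-q^{(\alpha_i,\alpha_j)}F_jF_i^*=\delta_{ij}(k_{\alpha_i}^2-t_i).
\end{equation}
The formulas $\Delta(k_\mu)=k_\mu\ot k_\mu$ and
$\Delta(F_i)=F_i\ot1+k_{\alpha_i}\ot F_i$ define a *-homomorphism
$U_t\to U_t\ot U_1$, and $U_1$ is the compact form of the Drinfeld--Jimbo algebra.
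The *-subalgebra $U_K$ generated by the $k_\mu$ and the $F_i$, $i\neq1$, does not
depend on $t$. Weights are defined by $k_\mu v=q^{-(\mu,\wt v)}v$.

The letters $V$ and $W$ stand for finite dimensional unitary modules over $U_1$ and
$U_K$, with weights in $\Lambda$. We identify them with the representations of $G$
and $K$ that have the same characters. Sums over $v$ or $l$ run through an orthonormal
weight basis of $V$. The conjugate module $\bar V$ has an orthonormal basis $\bar v$
for which $R_V=\sum_vq^{(\varrho,\wt v)}v\ot\bar v$ is invariant. Let $V_\lambda$ be
the simple module of highest weight $\lambda$. The sum of the weight spaces of $V$ on
which $(\,\cdot\,,\varpi)$ is maximal is denoted by $V^\tp$. It is a $U_K$-submodule
killed by $F_1^*$, and $V_\lambda^\tp$ is simple of highest weight $\lambda$. We
write $W(N)$ for the tensor product of $W$ with the 1-dimensional module $\C(N)$ of
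weight $N\varpi$.

The C*-algebra $\cC(G_q)$ is generated by the entries of the unitary
corepresentations $u^V=(u_{vl})$. Its counit $\varepsilon$ is continuous and its Haar
state is faithful \cite{NTb}. Let $\pi_i$ be Soibelman's representation on
$\ell^2(\N_0)$, which factors through $\cC(\mathrm{SU}_{q_i}(2))$. There the highest
diagonal generator acts by $e_n\mapsto(1-q_i^{2n+2})^{1/2}e_{n+1}$, the lowest acts
by the adjoint, and the other two are diagonal with entries $O(q^n)$. Taking products,
and writing $\mu=\wt v$, $\lambda=\wt l$, we get
\begin{equation}\label{Soi}
\pi_i(u_{vl})e_n=(\delta_{vl}+O(q^n))\,e_{n+(\mu_i+\lambda_i)/2}
\end{equation}
if $\mu-\lambda\in\Z\alpha_i$, and $\pi_i(u_{vl})=0$ otherwise. Here $e_n=0$ for
$n<0$.

Let $\f$ be the algebra generated by the $F_i$, graded by $|F_i|=\alpha_i$. For
$x\in\f$, write $\Delta(x)=\sum x'k_{|x''|}\ot x''$. There is a non-degenerate
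hermitian form on $\f$, with orthogonal homogeneous components, such that
$$
(1,1)=(F_1,F_1)=1,\quad (F_i,F_i)=-1\ \ (i\neq1),\quad (yz,x)=\sum(y,x')(z,x'').
$$
It is Lusztig's form \cite[1.2.3]{Lu} at $v=q$, multiplied by a character of the root
lattice which is negative on $\alpha_1$ and positive on the other simple roots.

Choose a reduced word for the longest Weyl group element whose sequence of roots
begins with $\beta_1,\dots,\beta_d$, after renumbering. Form the root vectors with
Lusztig's operators $T'_{i,-1}$, and call the first $d$ of them $z_1,\dots,z_d$. The
others are the root vectors of $K$ \cite[8.20]{Ja}. The ordered monomials are an
orthogonal basis of $\f$. For Lusztig's form, the square length of a monomial is a
product to which the $n$-th power of a root vector of degree $\beta$ contributes
$(-c_\beta)^n\prod_{j=1}^n(1-q^{j(\beta,\beta)})$, with $c_\beta>0$
\cite[1.4.4, 38.2.3, 40.2.2]{Lu}. For our form the signs of the $z_m$ cancel. After
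rescaling, the monomials $z^{\mathbf n}=z_1^{n_1}\cdots z_d^{n_d}$ therefore satisfy
\begin{equation}\label{norm}
(z^{\mathbf n},z^{\mathbf n})=\prod_{m=1}^d\prod_{j=1}^{n_m}(1-q^{j(\beta_m,\beta_m)}).
\end{equation}
For $j<m$, the element $z_mz_j-q^{(\beta_j,\beta_m)}z_jz_m$ is a combination of
ordered monomials in $z_{j+1},\dots,z_{m-1}$ \cite{LS}. Hence the $z^{\mathbf n}$
span a subalgebra $Z=\bigoplus_nZ_n$, graded by the coefficient of $\alpha_1$, and we
have an orthogonal decomposition
\begin{equation}\label{dec}
\f=Z\oplus\textstyle\sum_{i\neq1}\f F_i .
\end{equation}

\subsection{The generic Hopf fibrations}\label{sec-Hopf}

Let $M_t(W)$ be the $U_t$-module generated by $W$ subject to $F_1^*W=0$. As a vector
space it is $Z\ot W$, and the actions of $\f$ and $U_K$ do not depend on $t$. The
inner product of $W$ extends uniquely to an invariant hermitian form, which is
polynomial in $t$. Every $U_K$-linear map $W'\to W\ot V^\tp$ extends uniquely to an
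intertwiner $M_t(W')\to M_t(W)\ot V$. The rescaling
$k_\mu\mapsto q^{m(\mu,\varpi)}k_\mu$, $F_i\mapsto q^{m(\alpha_i,\varpi)}F_i$ is a
*-isomorphism $U_{q_1^{2m}t}\to U_t$ compatible with $\Delta$. It identifies
\begin{equation}\label{shift}
M_t(W(m))\quad\text{with}\quad M_{q_1^{2m}t}(W).
\end{equation}

Fix $s>0$ and set $M(W):=M_{-s^2}(W)$. De Commer \cite[Section 2]{DC} proved that the
form on $M(W)$ is positive definite and that $M(W)$ is simple for simple $W$. The
unitary module $M(W)\ot V$ is then a direct sum of simple unitary highest weight
modules, each of which is some $M(W')$. Comparing characters gives
\begin{equation}\label{tens}
M(W)\ot V\cong M(W\ot V).
\end{equation}
In particular, all intertwiners $\Phi:M(W')\to M(W)\ot V$ are bounded. Write
$\Phi=\sum_v\Phi^v\ot v$ and define
$$
\hat\Phi:=u^V\Phi,\qquad\text{with components}\quad
\hat\Phi^v=\textstyle\sum_l\Phi^l\ot u_{vl}.
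$$
Let $\cO(W',W)$ be the span of all these components, and let $\cC(W',W)$ be its
closure in the spatial tensor product with $\cC(G_q)$. With
$\Phi^\vee:=(\Phi^*\ot1)(1\ot R_V)$, the identities
$u^{V\ot V'}=u^V_{13}u^{V'}_{23}$ and $u^{V\ot\bar V}R_V=R_V$ give
\begin{equation}\label{prod}
\hat\Phi^v\hat\Psi^{v'}=\big(((\Phi\ot1)\Psi)^\wedge\big)^{v\ot v'},\qquad
\big((\Phi^\vee)^\wedge\big)^{\bar v}=q^{(\varrho,\wt v)}(\hat\Phi^v)^*.
\end{equation}
So the spaces $\cC(W',W)$ form a C*-category. The polynomial algebra and the
C*-algebra of the generic deformation of $X$, and its associated bundles, are
$$
\cO:=\cO(\C,\C),\qquad A:=\cC(\C,\C),\qquad \Gamma(W):=\cC(W,\C).
$$
This is the Tannaka--Krein construction \cite{DCY} for the category of the $M(W)$,
as in \cite{Ho}. By that duality, the $\Gamma(W)$ are precisely the finitely generated
equivariant Hilbert $A$-modules. Quantum bundles are also obtained from decompositions
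like \eqref{tens} in \cite{Mu}.

The coaction $\delta:A\to\cC(G_q)\ot A$ is given by
$\delta(\hat\Phi^v)=\sum_lu_{vl}\ot\hat\Phi^l$. Left translation by $T$ acts on each
$\cC(W',W)$, and $\hat\Phi^v$ has weight $-\wt v$. By \eqref{tens}, there is an
isometric intertwiner $\Phi_W:M(W)\to M(\C)\ot V$ for some $V$. Then
$$
P_W:=\hat\Phi_W\hat\Phi_W^*\in\cO\ot\End(V)
$$
is a $T$-invariant projection, and
\begin{equation}\label{PW}
\Gamma(W)\cong A^{\dim V}P_W,\qquad (\delta\ot\id)(P_W)=u^V(1\ot P_W)u^{V*}.
\end{equation}
We regard $x\in\cC(W',W)$ as the matrix $\hat\Phi_Wx\hat\Phi_{W'}^*$ over $A$ when
convenient.

For $G=\mathrm{SU}(2)$, the elements $\zeta=q^2k_{\alpha_1}$ and
$\eta=q\sqrt{1-q^2}\,F_1$ act on $M(\C)$ by the representation $\rho_+$ of \cite{W},
with $s$ replaced by $qs$. The span of $1,\zeta,\eta,\eta^*$ is stable under the
adjoint action, so it consists of components of intertwiners. Both the Podle\'s algebra
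and $\cO$ contain each integer spin once, so they coincide. The modules
$\Gamma(\C(N))$ are the Hopf line bundles.

\subsection{Two lemmas on sections of line bundles}

Let $v_+$ and $v_-$ be unit highest and lowest weight vectors of $V_\varpi$, and
realize $V_{N\varpi}$ as the submodule of $V_\varpi^{\ot N}$ generated by
$v_+^{\ot N}$. For simple $W$ and $N\geq0$, the identity of $W(N)$ extends to an
isometric intertwiner
$$
\Phi_{W,N}:M(W(N))\to M(W)\ot V_{N\varpi}.
$$
It is the composite of the maps $\Phi_{W(j),1}$, $0\leq j<N$. Define
$$
a_W:=\hat\Phi_{W,1}^{v_+},\qquad b_W:=\hat\Phi_{W,1}^{v_-}\qquad\text{in }\cO(W(1),W).
$$
If $\mu$ is the highest weight of $W$, set
$$
\mathsf d(W):=\prod_{m=1}^d\big(q^{-(\mu+\varrho,\beta_m)}+s^2q^{(\mu+\varrho,\beta_m)}\big).
$$

\begin{lem}\label{qdim}
For $\Phi=\Phi_{W,N}$,
\begin{equation}\label{two}
\sum_v\hat\Phi^{v*}\hat\Phi^v=1,\qquad
\sum_vq^{(2\varrho,\wt v)}\hat\Phi^v\hat\Phi^{v*}=\frac{\mathsf d(W(N))}{\mathsf d(W)}.
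\end{equation}
\end{lem}

\begin{proof}
The first identity says that $\hat\Phi$ is an isometry. By \eqref{prod}, the second
sum is $\Phi^{\vee*}\Phi^\vee$, which is a scalar $c$ since $M(W)$ is simple. With a
unit highest weight vector $\psi\in W$, we have
$c=\sum_vq^{(2\varrho,\wt v)}\|\Phi^*(\psi\ot v)\|^2$. Each term is computed by
inverting the Gram matrix of one weight space of $M_t(W(N))$. Hence $c$ is a rational
function of $t=-s^2$.

Now let $t=q_1^{2j}$, with $j$ so large that $\lambda=\mu+j\varpi$ is dominant and
these finitely many Gram matrices are invertible. Use \eqref{shift} and divide by the
radicals of the forms. Then $\Phi$ becomes the isometric embedding
$V_{\lambda+N\varpi}\to V_\lambda\ot V_{N\varpi}$, and $c(t)$ is the partial quantum
trace of its range projection. Taking the full quantum trace and using Weyl's formula,
we get
$$
c(t)=\frac{\dim_qV_{\lambda+N\varpi}}{\dim_qV_\lambda}
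=\prod_m\frac{q^{-(\mu+N\varpi+\varrho,\beta_m)}-t\,q^{(\mu+N\varpi+\varrho,\beta_m)}}
{q^{-(\mu+\varrho,\beta_m)}-t\,q^{(\mu+\varrho,\beta_m)}},
$$
because $q^{2j(\varpi,\beta_m)}=t$ for all $m$. This holds for infinitely many $t$,
hence identically.
\end{proof}

\begin{lem}\label{div}
Let $v\in V_{N\varpi}$ be a weight vector. If $(2\varrho,\wt v)>N(h-2)$, then
$\hat\Phi_{W,N}^v$ has the right factor $a_{W(N-1)}$. If
$(2\varrho,\wt v)<-N(h-2)$, then it has the left factor $b_W$.
\end{lem}

\begin{proof}
We have $(2\varrho,\alpha_i)\geq2$ and $(2\varrho,\wt v_\pm)=\pm h$. So $v$ is a
combination of tensors of weight vectors $v_1\ot\dots\ot v_N$ with at least one
factor $v_+$ in the first case, and $v_-$ in the second. By \eqref{prod}, the
component along such a tensor is
$\hat\Phi_{W,1}^{v_1}\cdots\hat\Phi_{W(N-1),1}^{v_N}$. The product of two neighbours
depends only on $p(v_j\ot v_{j+1})$, where $p$ is the projection onto $V_{2\varpi}$.

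For a weight vector $l$, the braiding maps one of $v_\pm\ot l$ and $l\ot v_\pm$ to a
non-zero multiple of the other, by triangularity of the $R$-matrix. It commutes with
$p$ and is a non-zero scalar on $V_{2\varpi}$. Thus $p(v_\pm\ot l)$ is a non-zero
multiple of $p(l\ot v_\pm)$, and the factor $v_\pm$ can be moved to either end.
\end{proof}

\section{Representation on a product of quantum discs}\label{sec-disc}

By \eqref{norm}, the normalized monomials identify the completion of $Z$ with
$\ell^2(\N_0^d)$. On this space acts $\T^{\ot d}$, where $\T$ is the Toeplitz algebra,
the C*-algebra of the quantum disc. We shall map $A$ to $\T^{\ot d}$. For quantum
matrices, a related realization of the Fock representation is given in \cite{SSV}.

The index computation needs some smoothness as well. Let
$H_e=\ell^2(\N_0^d)\ot\bigwedge\C^d$, graded by the parity of the exterior degree, and
let $\xi_I$, $I\subseteq\{1,\dots,d\}$, be the standard basis of $\bigwedge\C^d$. Let
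$B^{(m)}$ act on the $m$-th factor $\ell^2(\N_0)$ by $e_n\mapsto(n+1)e_{n+1}$, and
let $\iota_m$ be the contraction with the $m$-th basis vector of $\C^d$. Set
$$
D_e:=\textstyle\sum_m\big(B^{(m)}\ot\iota_m+B^{(m)*}\ot\iota_m^*\big).
$$
Put $n_m'=n_m+1$ for $m\in I$, and $n_m'=n_m$ otherwise. Then
\begin{equation}\label{De}
D_e^2(e_{\mathbf n}\ot\xi_I)=\textstyle\big(\sum_mn_m'^{\,2}\big)\,e_{\mathbf n}\ot\xi_I .
\end{equation}
We give $e_{\mathbf n}\ot\xi_I$ the weight $-\sum_mn'_m\beta_m$, so that $D_e$
preserves weights.

Let $\cB$ consist of those $x\in\T^{\ot d}$ which preserve the domain of $D_e$ and
have bounded commutator with it. With the norm $\|x\|+\|[D_e,x]\|$, it is a Banach
*-algebra. As usual for such Lipschitz algebras, it is closed under holomorphic
functional calculus. A weighted shift $e_n\mapsto(c+O(q^n))e_{n+j}$ in any one factor
belongs to $\cB$, by direct computation of the commutator.

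For $y\in Z$, let $R_y$ be right multiplication by $y$ on $Z$, and let $R_y^*$ be its
adjoint for the form \eqref{norm}. Denote the generator of $M(\C(N))$ by $1_N$.

\begin{lem}\label{ann}
For weight vectors $v,l\in V$, there is $y\in Z$ with $|y|=\wt l-\wt v$, independent
of $s$, such that the $v$-component of $\Delta(x)(1_0\ot l)$ is $(R_y^*x)1_0$ for all
$x\in Z$.
\end{lem}

\begin{proof}
Let $p:\f\to Z$ be the projection in \eqref{dec}. Choose $\tilde y\in\f$ with
$(\tilde y,x)=\langle v,xl\rangle$ for all $x\in\f$, and put $y=p(\tilde y)$. The
component in question is $\sum(\tilde y,x'')\,p(x')1_0$. For $z\in Z$, we have
$\sum(z,x')(\tilde y,x'')=(z\tilde y,x)=(zy,x)$, since $Z^\perp$ is a left ideal.
\end{proof}

\begin{lem}\label{RyB}
For $x,y\in Z_n$, we have $s^{-2n}\langle y1_0,x1_0\rangle\to(y,x)$ as $s\to\infty$.
Moreover, $R_y\in\cB$ for all $y\in Z$.
\end{lem}

\begin{proof}
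Let $F_i\ot{}_ir(x)$ and $r_i(x)\ot F_i$ be the terms of $\sum x'\ot x''$ with
$|x'|=\alpha_i$ and $|x''|=\alpha_i$, respectively. For homogeneous $x$, \eqref{rel}
gives
$$
F_i^*x1_0=-t_i\;{}_ir(x)1_0+q^{(\alpha_i,|x|-\alpha_i)}r_i(x)1_0 .
$$
If $x\in Z$, then \eqref{dec} shows that ${}_ir(x)\in Z$ for all $i$ and that
$r_i(x)=0$ for $i\neq1$. Furthermore, $(F_iy,x)=(F_i,F_i)(y,{}_ir(x))$, while
$-t_1=s^2(F_1,F_1)$ and $-t_i=(F_i,F_i)$ for $i\neq1$. Induction on the length of a
word $y\in\f$ now yields $\langle y1_0,x1_0\rangle=s^{2n}(y,x)+O(s^{2n-2})$ for
$x\in Z_n$. This proves the first claim. Together with \eqref{shift}, it shows that
the form \eqref{norm} is $U_K$-invariant on each $M(\C(N))\cong Z$.

Next we show that $R_y$ is bounded. The $U_K$-module $Y=Z_1v_+\subseteq V_\varpi$
contains the simple module of highest weight $\varpi-\alpha_1$, which has dimension
$d$. So $Y$ is simple, with basis $z_mv_+$. By Lemma~\ref{ann}, the components
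$\Phi^m$ of $\Phi_{\C,1}$ along the normalized basis are non-zero multiples of the
$R_{z_m}^*$. They define $U_K$-intertwiners $Z_{n+1}1_1\to Z_n1_0\ot Y$. Let $u'$, $u$
and $u^Y$ be the unitary corepresentations of $K_q$ on these three spaces, with the
form \eqref{norm} on the first two. Then
$$
\textstyle\sum_m\Phi^m\ot u^Y_{dm}=u^*(\Phi^d\ot1)u'.
$$
The right side is bounded uniformly in $n$, because $R_{z_d}$ is a bounded weighted
shift by \eqref{norm}. The $u^Y_{dm}$ are linearly independent, so every $\Phi^m$ is
bounded. Hence so is every $R_y$.

Let $\cD$ be the space of operators on polynomials in one variable of the form
$z^n\mapsto\sum_jp_j(q^n)z^{n+j}$, with finitely many Laurent polynomials $p_j$. Let
$Z^{(m)}$ be the algebra generated by $z_1,\dots,z_m$. We claim that its right
multiplications lie in the algebraic tensor product $\cD^{\ot m}$. For homogeneous
$y_0\in Z^{(m-1)}$, define
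$$
y_{j+1}:=z_my_j-q^{(\beta_m,|y_j|)}y_jz_m\in Z^{(m-1)}.
$$
Some Weyl group element makes $\beta_m$ positive and $\beta_1,\dots,\beta_{m-1}$
negative. Since $|y_j|=|y_0|+j\beta_m$, it follows that $y_j=0$ for large $j$. We have
$$
z_m^ny_0=\textstyle\sum_jc_j(n)\,y_jz_m^{n-j},\qquad
c_j(n+1)=q^{(\beta_m,|y_0|+j\beta_m)}c_j(n)+c_{j-1}(n).
$$
The diagonal coefficients of this triangular recursion are distinct integer powers of
$q$, so each $c_j(n)$ is a Laurent polynomial in $q^n$. The claim follows by
induction on $m$.

Thus $R_y$ is a bounded element of $\cD^{\ot d}$. Taking matrix coefficients in all
factors but one shows that it lies in the tensor product of the subspaces of bounded
elements of $\cD$. In a bounded element of $\cD$, the $p_j$ have no negative powers.
By \eqref{norm}, such an element is a finite sum of weighted shifts with weights
$c+O(q^n)$. Therefore $R_y\in\cB$.
\end{proof}

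\begin{prop}\label{Toep}
There is a weight preserving unitary $J$ from the completion of $M(\C)$ onto
$\ell^2(\N_0^d)$ such that $\theta(x):=J(\id\ot\varepsilon)(x)J^*$ defines a unital
*-homomorphism $\theta:A\to\T^{\ot d}$ with $\theta(\cO)\subseteq\cB$.
\end{prop}

\begin{proof}
Define a weight preserving operator $\Omega_s$ on $Z$ by
$\langle y1_0,x1_0\rangle=s^{2n}(y,\Omega_sx)$ for $x,y\in Z_n$. By \eqref{shift},
$\langle y1_1,x1_1\rangle=s^{2n}(y,\Omega_{q_1s}x)$. By Lemma~\ref{ann}, the
components of $\Phi_{\C,1}$ are $R_{y_v}^*$, where $y_{v_+}=1$ and otherwise
$y_v\in Z_{n_v}$ with $n_v\geq1$. Since $\Phi_{\C,1}$ is isometric,
$$
\Omega_{q_1s}=\Xi_s(\Omega_s),\qquad\text{where}\quad
\Xi_s(x):=x+\sum_{v\neq v_+}s^{-2n_v}R_{y_v}xR_{y_v}^* .
$$
Put $s_j=q_1^{-j}s$. Then $\Omega_s=\Xi_{s_1}\cdots\Xi_{s_N}(\Omega_{s_N})$ for all
$N$. The norms of the maps $\Xi_{s_j}-\id$ on $\cB$ are summable. Hence
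$\Xi_{s_1}\cdots\Xi_{s_N}(1)$ converges in $\cB$ to an element $\geq1$. The same
estimate holds for degree preserving operators on $Z_0\oplus\dots\oplus Z_n$, where
$\Omega_{s_N}\to1$ by Lemma~\ref{RyB}. So the limit is $\Omega_s$, and
$\Omega_s^{\pm1/2}\in\cB$. Define $J(x1_0):=s^n\Omega_s^{1/2}x$ for $x\in Z_n$.

Let $\Psi:M(\C)\to M(\C)\ot V$ be an intertwiner. The map
$$
\Theta:Z\ot V\to M(\C)\ot V,\qquad \Theta(x\ot l)=\Delta(x)(1_0\ot l),
$$
is left $Z$-linear. It is unitriangular with respect to the weights of $V$, hence
bijective. Write $\Psi(1_0)=\Theta(\sum_ly_l\ot l)$. Then
$\Psi(x1_0)=\Theta(\sum_lxy_l\ot l)$. By Lemma~\ref{ann}, each $\Psi^v$ is a
combination of operators $R_y^*R_{y'}$ with homogeneous $y,y'$. Conjugation by $J$
turns such an operator into a multiple of
$\Omega_s^{1/2}R_y^*R_{y'}\Omega_s^{-1/2}\in\cB$. As
$(\id\ot\varepsilon)(\hat\Psi^v)=\Psi^v$, the proof is complete.
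\end{proof}

\begin{cor}\label{emb}
The algebra $A$ has a character $\kappa$, and $(\id\ot\kappa)\delta$ is an equivariant
embedding of $A$ into $\cC(G_q)$.
\end{cor}

\begin{proof}
Compose $\theta$ with a character of $\T^{\ot d}$. Let $\varphi$ be the Haar state.
The faithful map $\id\ot\varphi$ sends $\hat\Psi^v$ to the component of $\Psi$ along
the invariant part of $v$, which is a scalar. The state $\varphi(\id\ot\kappa)\delta$
takes the same value. So this state is faithful on $A$.
\end{proof}

This embedding is the generic Hopf fibration with total space $G_q$.

\section{One-dimensional projections for the associated bundles}\label{sec-proj}

The next proposition is where $s>0$ is essential. It makes $\mathsf d(W(N))$ grow in
both directions: there is a constant $C$, depending on $W$, $q$ and $s$, such that
\begin{equation}\label{growth}
\mathsf d(W(N))\geq C^{-1}q^{-h|N|},\qquad N\in\Z .
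\end{equation}

\begin{prop}\label{inv}
For every simple $W$, the element $a_W$ has a left inverse and $b_W$ has a right
inverse in $\cC(W,W(1))$.
\end{prop}

\begin{proof}
Put $\epsilon_N=q^{2N}\dim V_{N\varpi}$. It tends to zero, since the dimension is
polynomial in $N$.

Apply Lemma~\ref{qdim} to $\Phi=\Phi_{W,N}$. The first identity gives
$\|\hat\Phi^v\|\leq1$. In the second identity, the terms with
$(2\varrho,\wt v)\geq-N(h-2)$ therefore have total norm at most $\epsilon_Nq^{-hN}$.
By \eqref{growth}, this is smaller than the right side for large $N$. So the sum of
the other terms is invertible. It has the left factor $b_W$ by Lemma~\ref{div}.

Now take $\Phi=\Phi_{W(1-N),N}$. The second identity and \eqref{growth} give
$$
\|\hat\Phi^v\|^2\leq C'q^{hN-(2\varrho,\wt v)},
$$
with $C'$ independent of $N$. In the first identity, the terms with
$(2\varrho,\wt v)\leq N(h-2)$ therefore have total norm at most $C'\epsilon_N$. For
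large $N$, the sum of the other terms is invertible, and it has the right factor
$a_W$.
\end{proof}

Write $a^N$ and $b^N$ for products of $N$ consecutive elements $a_{W(j)}$ or
$b_{W(j)}$. For $N\geq0$, set $g_N:=a^N\in\cO(\C(N),\C)$ and
$g_{-N}:=(b^N)^*\in\cO(\C(-N),\C)$. All these elements are left invertible, so
$g_N(g_N^*g_N)^{-1/2}$ is an isometry. This settles the case of line bundles.

\begin{cor}\label{line}
For all $N\in\Z$, the projection $P_{\C(N)}$ is Murray--von Neumann equivalent to
$E_N:=g_N(g_N^*g_N)^{-1}g_N^*\in A$.
\end{cor}

\begin{rem}
For $G=\mathrm{SU}(2)$, one finds that $g_Ng_N^*$ is a multiple of
$\prod_{j=1}^N(q^{2j+2}s^2+\zeta)$ if $N\geq0$, and of
$\prod_{j=1}^{|N|}(1-q^{-2j}\zeta)$ if $N<0$. Its support $E_N$ is exactly the
projection $(S^NS^{*N},1)$, respectively $(1,S^{|N|}S^{*|N|})$, of \cite{W}.
\end{rem}

To treat higher rank, let $\cV$ be the monoid of equivalence classes of projections
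over $A$, where $x\leq y$ means that $x$ is a summand of $y$. Let $\cV^T$ be the
analogous monoid of $T$-invariant projections in $A\ot\End(Y)$, with $Y$ a finite
dimensional $T$-module. Its Grothendieck group is the $R(T)$-module $K_0^T(A)$. In
both monoids, write $[W]$ for the class of $P_W$. By \eqref{tens},
\begin{equation}\label{mod}
[W\ot V]=\ch V\cdot[W]\quad\text{in }\cV^T.
\end{equation}
For a left invertible matrix $x$, let $\cok(x)$ be the class of $1-x(x^*x)^{-1}x^*$.

In the spirit of Cuntz's treatment of infinite projections \cite{Cu}, set
$$
\cN:=\{n\in\cV:[1]+n\leq[1]\}.
$$
This set is closed under sums and summands. Let $\cN^T\subseteq\cV^T$ consist of the
classes which are killed by $\theta$ and whose image in $\cV$ lies in $\cN$.

\begin{lem}\label{triv}
For $W\neq0$, we have $[1]\leq[W]$ in $\cV$, and there are $n,n'\in\cN^T$ such that
$[W]+n=\ch W\cdot[1]+n'$ in $\cV^T$.
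\end{lem}

\begin{proof}
By Proposition~\ref{inv}, $[\C(m+1)]\leq[\C(m)]\leq[\C(m+1)]$ in $\cV$ for all $m$.
For $a^N\in\cO(\C(m+N),\C(m))$, this gives
$$
[1]+\cok(a^N)\leq[\C(m+N)]+\cok(a^N)=[\C(m)]\leq[1].
$$
The operator $(\id\ot\varepsilon)(a^N)$ sends $z1_{m+N}$ to $z1_m$ for $z\in Z$, so it
has dense range. Thus $\cok(a^N)\in\cN^T$ for these products between line bundles.

We may assume that $W$ is simple. Choose invariant vectors $\omega\in W\ot\bar W$ and
$\omega'\in\bar W\ot W$ with $(1\ot\omega'^*)(\omega\ot1)=\id_W$. For large $N$, there
are simple modules $V$ and $V'$ with $V^\tp=W(N)$ and $V'^{\,\tp}=\bar W(N)$. Then
$\omega$ and $\omega'$ are highest weight vectors of weight $2N\varpi$ in $V\ot V'$
and $V'\ot V$. Let $\iota$ and $\iota'$ be the embeddings of $V_{2N\varpi}$ which
send $v_+^{\ot2N}$ to them. The maps $\id_W$ and $\omega$ extend to intertwiners
$$
\Phi:M(W)\to M(\C(-N))\ot V,\qquad \Psi_m:M(\C(m+N))\to M(W(m))\ot V'.
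$$
Evaluation on the generating subspaces shows that
\begin{align*}
(\Phi\ot1)\Psi_0&=(1\ot\iota)\,\Phi_{\C(-N),2N},\\
(1\ot\iota'^*)(\Psi_{-2N}\ot1)\Phi&=\Phi_{W(-2N),2N}.
\end{align*}

Let $x$ be the column of the $\hat\Phi^v$ with $v\in V^\tp$, and let $y$ be the row of
the $\hat\Psi_0^{v'}$ with $v'\in V'^{\,\tp}$. By the first identity, $xy$ is the
product of $a^{2N}\in\cO(\C(N),\C(-N))$ and the invertible scalar matrix of $\omega$.
So $xy$ and $y$ are left invertible, and $[1]\leq[\C(N)]\leq[W]$.

By the second identity, $a^{2N}\in\cO(W,W(-2N))$ is a combination of the products
$\hat\Psi_{-2N}^{v'}\hat\Phi^v$ with $v\in V^\tp$. So $x$ is left invertible. Its
range projection dominates that of $xy$, whence $\cok(x)\in\cN^T$. Finally, $x$ is
$T$-invariant as a column indexed by $W(N)$. With $a^N\in\cO(\C,\C(-N))$, we obtain
$$
[W]+\cok(x)=\ch W\cdot e^{N\varpi}[\C(-N)]=\ch W\cdot\big([1]+\cok(a^N)\big),
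$$
which is the required equation.
\end{proof}

\begin{lem}\label{canc}
The monoid $\cV^T$ has cancellation.
\end{lem}

\begin{proof}
Every finite dimensional $T$-module is contained in some $V$. By Corollary~\ref{emb}
and conjugation with $u^V$, the algebra $(A\ot\End(V))^T$ embeds into
$\cC(T\backslash G_q)\ot\End(V)$. The latter has a finite composition series whose
quotients are algebras of compact operators \cite{NT}, so it is scattered. Every
C*-subalgebra of a separable scattered C*-algebra is AF \cite{Ku}, and projections in
AF algebras satisfy cancellation.
\end{proof}

\begin{them}\label{main}
There is an additive map $\xi\mapsto\Gamma_\xi$ from the classes of positive rank in
$K^0(X)$ to isomorphism classes of finitely generated projective $A$-modules such
that $\Gamma_{[\cE_W]}\cong\Gamma(W)$ for all $W\neq0$. If $\xi$ has rank $r$, then
$$
\Gamma_\xi\cong A^{r-1}\oplus AE_\xi
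$$
for a projection $E_\xi\in A$, and $\Gamma_\xi$ cannot be generated by fewer than $r$
elements.
\end{them}

\begin{proof}
By Lemma~\ref{canc}, the Grothendieck group $\Gr\cN^T$ is an $R(T)$-submodule of
$K_0^T(A)$. By Lemma~\ref{triv}, $W\mapsto[W]-\ch W\cdot[1]$ is an additive map
$R(K)\to\Gr\cN^T$. It is $R(G)$-linear by \eqref{mod}. Forgetting the $T$-action and
using \eqref{Pittie}, we get a homomorphism
$$
\mathsf n:K^0(X)\to\Gr\cN .
$$

For $n\in\cN$, there is $n'$ with $[1]+n+n'=[1]$, and then $n'\in\cN$. So addition of
$n$ is a bijection of $\cV_+:=[1]+\cV$, whose inverse is addition of $n'$. Hence
$\Gr\cN$ acts on $\cV_+$, and each of its elements acts by adding some element of
$\cN$. Let $\Gamma_\xi$ be the result of applying $\mathsf n(\xi)$ to $r[1]$. This is
additive in $\xi$, and Lemma~\ref{triv} shows that $\Gamma_{[\cE_W]}$ has class
$[W]$.

The class of $\Gamma_\xi$ is $(r-1)[1]+([1]+n)$ for some $n\in\cN$. Since
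$[1]+n\leq[1]$, the second summand is represented by a projection in $A$. Finally,
$A^r$ is a summand of $\Gamma_\xi$. The fibre of $\Gamma_\xi$ at the character
$\kappa$ therefore has dimension at least $r$, so at least $r$ generators are needed.
\end{proof}

\section{Index computation for quantum vector bundles}

Let $(H,\pi,D)$ be an even spectral triple for $\cO$, where $\pi$ is a unital
representation of $A$. We call it \emph{admissible of dimension $p$} if the following
hold:
\begin{itemize}
\item $H=\bigoplus_{\nu\in\Lambda}H_\nu$, the representation $\pi$ is $T$-covariant,
and $D$ and the grading preserve each $H_\nu$;
\item $|\nu|\leq C(1+|D|)$ on $H_\nu$, with $C$ independent of $\nu$;
\item for large $R$, the number of eigenvalues of $|D|$ below $R$ lies between two
positive multiples of $R^p$.
\end{itemize}
For an invariant projection $P\in\cO\ot\End(Y)$, let $\Ind_D(P)\in R(T)$ be the graded
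character of the kernel of $\pi(P)(D\ot1)\pi(P)$ on $\pi(P)(H\ot Y)$. This is the
usual equivariant index. It is unchanged by bounded odd hermitian perturbations which
preserve weights, and it extends to an $R(T)$-linear map on $K_0^T(A)$. Its value at
$1\in T$ is the index pairing $\langle[D],[P]\rangle$ \cite[Chapter IV]{C}.

By \eqref{De} and Proposition~\ref{Toep}, $(H_e,\theta\ot1,D_e)$ is admissible of
dimension $d$. Its index is 1 on $[1]$ and zero on $\cN^T$. Lemma~\ref{triv} therefore
gives
\begin{equation}\label{base}
\Ind_{D_e}(P_W)=\ch W .
\end{equation}

We now realize the Demazure operators on spectral triples. The construction imitates
the Bott--Samelson resolution, with the Fredholm module of the standard Podle\'s
sphere \cite{MNW} in the role of the projective line. For $m\in\Z$, define an operator
on $\ell^2(\N_0)$ by
$$
B_me_n:=\max\{0,\,1+\min(n,n+m)\}\,e_{n+m}.
$$
Then $B_m^*=B_{-m}$, and $\ker B_m$ is spanned by the $e_n$ with $n<-m$.

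\begin{lem}\label{est}
For basis vectors $v,l\in V$ and $\lambda=\wt l$,
$$
\sup_{m\in\Z}\|B_{m-\lambda_i}\pi_i(u_{vl})-\delta_{vl}B_m\|<\infty .
$$
\end{lem}

\begin{proof}
By \eqref{Soi}, these operators are weighted shifts. Since $\|B_me_n\|\leq n+1$ for
all $m$, the error term in \eqref{Soi} contributes $O((n+1)q^n)$ to the weights. What
remains is zero for $v\neq l$. For $v=l$, it is
$$
\max\{0,1+\min(n+\lambda_i,n+m)\}-\max\{0,1+\min(n,n+m)\},
$$
which is at most $|\lambda_i|$ in absolute value.
\end{proof}

Given an admissible triple $(H,\pi,D)$ with grading $\gamma$, and an index $i$, set
$$
H':=(\ell^2(\N_0)\ot H)\oplus(\ell^2(\N_0)\ot H),\qquad
\pi':=(1\ot\pi)\oplus(\pi_i\ot\pi)\delta,
$$
with grading $\gamma\oplus(-\gamma)$. Give $e_n\ot H_\nu$ the weight $\nu-n\alpha_i$
in the first summand, and $\sigma_i\nu-(n+1)\alpha_i$ in the second. Define
$$
D':=\begin{pmatrix}1\ot D&B\\ B^*&-1\ot D\end{pmatrix},\qquad
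B:=\bigoplus_\nu B_{\nu_i+1}\ot\id_{H_\nu}.
$$

\begin{prop}\label{step}
If $(H,\pi,D)$ is admissible of dimension $p$, then $(H',\pi',D')$ is admissible of
dimension $p+1$, and $\Ind_{D'}(P_W)=\partial_i\Ind_D(P_W)$ for all $W$.
\end{prop}

\begin{proof}
The operator $D'$ is odd and preserves weights. As $B$ commutes with $1\ot D$,
\begin{equation}\label{square}
D'^{\,2}=(1\ot D^2+BB^*)\oplus(1\ot D^2+B^*B).
\end{equation}
Let $\psi\in H_\nu$ be an eigenvector of $|D|$ with eigenvalue $c$. In either summand,
$e_n\ot\psi$ is an eigenvector of $D'^{\,2}$ with eigenvalue $c^2+b^2$, where
$b\geq0$ and $n+1-|\nu_i+1|\leq b\leq n+1$. Since $|\nu|\leq C(1+c)$, the numbers
$1+(c^2+b^2)^{1/2}$ and $1+c+n$ are comparable. This gives compactness of the
resolvent, the bound on the weights, and the dimension $p+1$.

If $\pi_i(u_{vl})\neq0$, the weights $\mu$ and $\lambda$ in \eqref{Soi} satisfy
\begin{equation}\label{wts}
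\mu-\tfrac12(\mu_i+\lambda_i)\alpha_i=\sigma_i\lambda .
\end{equation}
Hence $\sum_l\pi_i(u_{vl})\ot\pi(\hat\Psi^l)$ shifts weights by $-\mu$, so $\pi'$ is
covariant. The diagonal entries of $[D',\pi'(\hat\Psi^v)]$ are bounded because the
$[D,\pi(\hat\Psi^l)]$ are. On $\ell^2(\N_0)\ot H_\nu$, the upper right entry is
$$
\textstyle\sum_l\big(B_{\nu_i+1-(\wt l)_i}\,\pi_i(u_{vl})-\delta_{vl}B_{\nu_i+1}\big)
\ot\pi(\hat\Psi^l).
$$
It is bounded uniformly in $\nu$ by Lemma~\ref{est}. The lower left entry is handled
by taking adjoints. These computations take place on the invariant core spanned by the
$e_n\ot\psi$ with $\psi\in H_\nu\cap\operatorname{dom}D$. Thus the new triple is
admissible.

Now let $P=P_W\in\cO\ot\End(V)$. Apply the definition of $H'$ and $D'$ to
$(H\ot V,D\ot1)$, using total weights, and call the result $(\tilde H,\tilde D)$. By
\eqref{wts}, $\mathsf U:=1\oplus\pi_i(u^V)$ is a weight preserving even unitary
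$\tilde H\to H'\ot V$. The operator $(D'\ot1)\mathsf U-\mathsf U\tilde D$ has zero
diagonal entries. On $\ell^2(\N_0)\ot H_\nu\ot l$, its upper right entry has the
$v$-component
$$
B_{\nu_i+1}\pi_i(u_{vl})-\delta_{vl}B_{\nu_i+1+(\wt l)_i}.
$$
By Lemma~\ref{est}, $\mathsf U^*(D'\ot1)\mathsf U$ is therefore a bounded perturbation
of $\tilde D$. By \eqref{PW}, $\mathsf U^*\pi'(P)\mathsf U$ equals $1\ot\pi(P)$ on
both summands.

It follows that $\Ind_{D'}(P)$ is the graded character of the kernel of $(D_P)'$,
where $D_P$ is the compression of $D\ot1$ to $\pi(P)(H\ot V)$. We read off this kernel
from \eqref{square}. Let $\psi\in\ker D_P$ have weight $\nu$, and put $m=\nu_i+1$.
If $m\geq0$, then $\psi$ contributes the vectors $e_n\ot\psi$ with $n<m$ in the first
summand. Their character is $\sum_{0\leq n<m}e^{\nu-n\alpha_i}$. If $m<0$, it
contributes those with $n<-m$ in the second summand, with opposite parity. Their
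signed character is $-\sum_{0\leq n<-m}e^{\sigma_i\nu-(n+1)\alpha_i}$. In both cases
the result is $\partial_ie^\nu$.
\end{proof}

For $w=\sigma_{i_1}\cdots\sigma_{i_\ell}$ as in Section~\ref{sec-cl}, start from $D_e$
and apply this construction with $i=i_\ell,\dots,i_1$ in turn. Denote the result by
$D_w$.

\begin{them}\label{index}
For all $q\in(0,1)$ and $s>0$, the operator $D_w$ defines an even spectral triple of
dimension $d+\dim_\C X_w$, and
$$
\langle[D_w],[\Gamma(W)]\rangle=\chi(X_w,\cE_W),\qquad
\langle[D_w],[\Gamma_\xi]\rangle=\chi(X_w,\xi)
$$
for every $W$ and every $\xi\in K^0(X)$ of positive rank.
\end{them}

\begin{proof}
By \eqref{base} and Proposition~\ref{step}, the triple has the stated dimension and
$\Ind_{D_w}(P_W)=\partial_{i_1}\cdots\partial_{i_\ell}\ch W$. Evaluating at $1$ and
using \eqref{Dem} gives the first formula. The additive map
$\xi\mapsto[\Gamma_\xi]$ extends to a homomorphism $K^0(X)\to K_0(A)$, and the classes
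$[\cE_W]$ generate $K^0(X)$. This gives the second formula.
\end{proof}

\begin{cor}\label{class}
The homomorphism $K^0(X)\to K_0(A)$ is split injective, and the $\Gamma_\xi$ are
pairwise non-isomorphic. For non-zero $W$ and $W'$, the following are equivalent:
\begin{enumerate}
\item $\Gamma(W)$ and $\Gamma(W')$ are isomorphic $A$-modules;
\item $\Gamma(W)$ and $\Gamma(W')$ have the same pairing with every $D_w$;
\item $[\cE_W]=[\cE_{W'}]$ in $K^0(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
The functionals $\chi(X_w,\cdot\,)$ form a basis of the dual of the free abelian group
$K^0(X)$. With Theorem~\ref{index}, this proves the first sentence and the implication
from 2 to 3. Theorem~\ref{main} shows that 3 implies 1, and 1 clearly implies 2.
\end{proof}

The same basis property shows that any class in $K^0(A)$ pairs with the associated
bundles as a unique integer combination of the $[D_w]$. So Theorem~\ref{index}
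accounts for all their index pairings.

The class $[D_e]$ detects the rank. For $X_w=X$, the triple has the classical
dimension $2d$, and its pairing with $\Gamma(V_\lambda^\tp)$ is $\dim V_\lambda$, as
in the Borel--Weil theorem. For $X=\C P^n$, the pairings of the projection $E_N$ are
$$
\binom{N+m}{m}=\frac{(N+1)\cdots(N+m)}{m!},\qquad m=0,\dots,n,\quad N\in\Z .
$$
When $n=1$, the classes $[D_e]$ and $[D_{\sigma_1}]-[D_e]$ give the numbers $1$ and
$N$ of \cite{HMS,W}.

\end{document}
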